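\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cm}{\mathrm{Cm}_f}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Herds, flocks and base rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

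\begin{abstract}
\noindent We determine all commutative rings, noetherian or not, over which Tannaka duality holds between flat herds and flocks. Each connected component must be a domain with no non-trivial flat idempotent ideal, over which every matrix of rank $r$ factors through a projective module of rank $r$.
\end{abstract}

\section{Introduction}

The operation $xy^{-1}z$ on a group has a linear version and a categorical version. The linear one, $xS(y)z$ on a Hopf algebra, leads to the herds of Booker and Street \cite{BS}, which are coalgebra counterparts of quantum torsors \cite{Grunspan} and quantum heaps \cite{Skoda}. The categorical one, $L\otimes M^*\otimes N$, leads to flocks. Booker and Street prove that the dualizable comodules over a herd form a flock, and that the coend of a fibre functor on a flock is a herd. They do not decide when each construction undoes the other. We settle this when the base is the category of modules over an arbitrary commutative ring.

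For Hopf algebras the question has a long history. Duality over a field is classical \cite{Saavedra}, and Day \cite{Day} treats bases whose dualizable objects are closed under finite limits and colimits. For Dedekind rings, see Serre \cite{Serre}, Duong and Hai \cite{DH}, and Wedhorn \cite{Wedhorn}, who also studies recognition over valuation rings. Double duals carry such arguments to group schemes over regular noetherian rings of dimension two; see \cite{Thomason} and \cite[VI$_{\mathrm B}$, \S13]{SGA3}. Sch\"appi \cite{Schappi} proves a recognition theorem over any ring and reduces reconstruction to a sufficient supply of dualizable comodules. That supply can fail, as it does for Grothendieck's torus over a nodal curve; see \cite{Zhao}.

Over a noetherian ring, the usual first step is to write a comodule as a union of finitely generated subcomodules. This is impossible in general, even over a valuation ring, so a different method is needed.

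Call an integral domain $R$ \emph{admissible} when
\begin{itemize}
\item[(A1)] every matrix of rank $r$ over $R$ factors through a finitely generated projective module of rank $r$; and
\item[(A2)] the only flat ideals $\fa$ with $\fa^2=\fa$ are $0$ and $R$.
\end{itemize}
Our main result, Theorem \ref{main}, says that the two constructions of \cite{BS} give an equivalence between all flat herds and an explicitly described class of flocks if and only if every connected component of the base ring is an admissible domain. Over every other ring, some flat commutative Hopf algebra is not the herd of any flock with a fibre functor. For instance, duality holds over valuation rings with value group $\mathbb{Z}^n$ and fails over the ring of all algebraic integers. If non-flat herds are also to be recovered, the ring must be von Neumann regular (Theorem \ref{nonflat}).

Both conditions have relatives elsewhere. With free modules in place of projective ones, (A1) characterizes the commutative Sylvester domains of Dicks and Sontag \cite{DS}. Flat idempotent ideals underlie almost ring theory \cite{GR}, and the valuation rings satisfying (A2) are those which satisfy the telescope conjecture \cite{BSt}.

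Section 2 fixes notation. In Section 3 we describe the flocks which take part in the duality. Section 4 produces dualizable comodules over an admissible domain by contracting the index between two lattices. Sections 5 and 6 show that admissibility is necessary, and Section 7 assembles the duality. The recognition argument, a form of Sch\"appi's theorem, is given in an Appendix.

\section{Recollections on herds and flocks}

Let $R$ be a commutative ring. We write $\V_f$ for the category of dualizable (that is, finitely generated projective) $R$-modules, and $P^*=\Hom_R(P,R)$.

A \emph{herd} is a coalgebra $C$ with a coalgebra morphism $q:C\otimes C^\circ\otimes C\to C$, where $C^\circ$ is the opposite coalgebra, such that
\[
q(q\otimes1\otimes1)=q(1\otimes1\otimes q),\qquad
q(1\otimes\delta)=1\otimes\varepsilon,\qquad
q(\delta\otimes1)=\varepsilon\otimes1 .
\]
Herd morphisms are coalgebra morphisms preserving $q$. The words ``flat'' and ``dualizable'' always refer to underlying $R$-modules.

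A \emph{flock} is an $R$-linear category $\A$ with a linear functor $Q:\A\otimes\A^{\mathrm{op}}\otimes\A\to\A$, a natural isomorphism $\phi:Q(Q\otimes1\otimes1)\cong Q(1\otimes1\otimes Q)$, and natural families $\alpha:Q(A,B,B)\to A$ and $\beta:B\to Q(A,A,B)$, subject to the coherence conditions of \cite[Section 5]{BS}. A linear functor $F$ between flocks is \emph{strong flockular} when it comes with natural isomorphisms
\[
\rho:Q(FA,FB,FA')\longrightarrow FQ(A,B,A')
\]
compatible with $\phi$, $\alpha$ and $\beta$. The category $\V_f$ is a flock with $Q(L,M,N)=L\otimes M^*\otimes N$. A \emph{fibre functor} is a strong flockular functor $F:\A\to\V_f$ with $\A$ essentially small.

Let $\Cm C$ be the category of dualizable right $C$-comodules, with forgetful functor $U$. The coaction on $P\in\Cm C$ is determined by its \emph{coefficients}
\[
c_P(\xi,p)=(\xi\otimes1)\delta(p)\qquad(\xi\in P^*,\ p\in P).
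\]
The first theorem of Booker and Street \cite[Section 6]{BS} says that, for a herd $C$, the formula
\begin{equation}\label{coeff}
c_{Q(L,M,N)}(\lambda\otimes m\otimes\nu,\,l\otimes\mu\otimes n)
=q\bigl(c_L(\lambda,l)\otimes c_M(\mu,m)\otimes c_N(\nu,n)\bigr)
\end{equation}
makes $\Cm C$ a flock whose structure is strictly preserved by $U$.

For a fibre functor $F$, consider the coalgebra
\[
E=\End^\vee F=\int^A(FA)^*\otimes FA ,
\]
and write $[\xi,p]$ for the class of $\xi\otimes p$. Coalgebra morphisms $f:E\to C$ correspond bijectively to liftings $F_f:\A\to\Cm C$ of $F$, the coefficients of $F_fA$ being the $f[\xi,p]$; see \cite[Chapter 16]{Street}. We write $\tilde F$ for the lifting given by $1_E$. The second theorem \cite[Section 7]{BS} says that $E$ is a herd with
\begin{equation}\label{coend}
q\bigl([\lambda,l]\otimes[\mu,m]\otimes[\nu,n]\bigr)
=\bigl[(\lambda\otimes m\otimes\nu)\rho^{-1},\,\rho(l\otimes\mu\otimes n)\bigr].
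\end{equation}

Over a flat coalgebra, kernels of comodule morphisms are formed as for modules, and homming out of a dualizable comodule preserves filtered colimits. Hence a filtered colimit $M$ of dualizable comodules has these two properties:
\begin{itemize}
\item[(L1)] each element of $M$ is in the image of a morphism from a dualizable comodule;
\item[(L2)] if $P$ is dualizable and $h:P\to M$ kills $p$, then $h$ factors through a morphism $P\to P'$ which kills $p$, with $P'$ dualizable.
\end{itemize}
Conversely, (L1) and (L2) imply that the category of dualizable comodules over $M$ is filtered and has colimit $M$.

We use three facts from ring theory. A module is flat if and only if every map to it from a finitely presented module factors through a finite free module \cite{Lazard}. A ring has weak dimension at most two if and only if kernels of matrices are flat, and then the kernel of any map between flat modules is flat. Finally, the \emph{components} of $R$, or Pierce stalks \cite{Pierce}, are the filtered colimits $\colim_{e\notin\fp}Re$, where $\fp$ is a prime and $e$ runs over idempotents. They are flat quotients of $R$, and $R$ embeds in their product. Each is \emph{connected}: it has exactly two idempotents.

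\section{Tannakian flocks}

The herd $\End^\vee F$ has a universal property.

\begin{proposition}\label{universal}
Let $F$ be a fibre functor and $C$ a herd. A coalgebra morphism $f:\End^\vee F\to C$ is a herd morphism if and only if the isomorphisms $\rho$ make $F_f$ strong flockular.
\end{proposition}

\begin{proof}
Since $U$ is faithful, the only issue is whether each $\rho$ is a comodule morphism. By (\ref{coeff}), this means that $q(f[\lambda,l]\otimes f[\mu,m]\otimes f[\nu,n])$ is the image under $f$ of the right side of (\ref{coend}). That is the equation $q(f\otimes f\otimes f)=fq$.
\end{proof}

The next conditions are modelled on the duals of those in \cite{Schappi}.

\begin{definition}
A \emph{Tannakian flock} is a flock $\A$ with finite direct sums, together with a fibre functor $F$ such that:
\begin{itemize}
\item[(T1)] $F$ reflects isomorphisms;
\item[(T2)] if $Ff$ has projective cokernel, then $f$ has a kernel and $F$ preserves it;
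\item[(T3)] if $f:A\to B$ and $\xi\in(FB)^*$ satisfy $\xi\circ Ff=0$, then $\xi=\xi'\circ Fg$ for some $g:B\to B'$ with $gf=0$ and some $\xi'\in(FB')^*$.
\end{itemize}
A morphism $(\A,F)\to(\A',F')$ is an isomorphism class of strong flockular functors $T$ equipped with a natural isomorphism $F'T\cong F$ respecting the constraints $\rho$.
\end{definition}

Suppose $\A$ has finite direct sums. Let $\J$ be the category of pairs $(A,\xi)$ with $\xi\in(FA)^*$, a morphism $(A,\xi)\to(A',\xi')$ being an $f$ with $\xi'\circ Ff=\xi$. The maps $[\xi,-]$ give an isomorphism of comodules
\begin{equation}\label{conical}
\colim_{(A,\xi)\in\J}\tilde FA\;\cong\;\End^\vee F .
\end{equation}
Indeed, a cocone is a dinatural family $g_A(\xi,p)$ which is linear in $p$. Dinaturality for scalars, for $A\to A\oplus A$ and for the two injections makes it linear in $\xi$ as well.

\begin{proposition}\label{embedding}
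Over any commutative ring, $\End^\vee$ is a fully faithful functor from Tannakian flocks to flat herds. Its essential image consists of the herds $C$ which, as comodules over themselves, are filtered colimits of dualizable comodules. On these, $C\mapsto(\Cm C,U)$ is an inverse.
\end{proposition}

\begin{proof}
For a Tannakian flock, direct sums and (T3) make $\J$ filtered. By (\ref{conical}), $\End^\vee F$ is a filtered colimit of dualizable comodules, and so is flat. The lifting $\tilde F$ is strong flockular by Proposition \ref{universal}, and is an equivalence by the Appendix. Transporting coactions along $F'T\cong F$ therefore identifies morphisms $(\A,F)\to(\A',F')$ with strong flockular liftings of $F$ to $\Cm(\End^\vee F')$. Proposition \ref{universal} identifies these with herd morphisms.

Now suppose a flat herd $C$ satisfies (L1) and (L2). Linear maps $P\to R$ correspond naturally to comodule morphisms $P\to C$. So, for $F=U$, the category $\J$ is that of dualizable comodules over $C$. It is filtered, which gives (T3), while (T1) and (T2) are clear. By (\ref{conical}), the canonical herd morphism $\End^\vee U\to C$ is invertible.
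\end{proof}

\section{Lattices in comodules}

In this section $R$ is an admissible domain with field of fractions $K$. A \emph{lattice} in a finite dimensional $K$-space $W$ is a finitely generated projective $R$-submodule which spans $W$.

\begin{proposition}\label{lattices}
The ring $R$ has weak dimension at most two. If $N$ is a flat submodule spanning $W$, then each finite subset of $N$ lies in a lattice contained in $N$.
\end{proposition}

\begin{proof}
By (A1), a finitely generated submodule of $R^p$ lies in a projective submodule with the same $K$-span. So each finite subset of the kernel of a matrix lies in a projective submodule of that kernel. Hence the kernel is flat.

Let $n=\dim W$. Choose $h:R^p\to N$ whose image contains the given subset and spans $W$. By flatness, $h$ factors through a matrix which kills $p-n$ independent elements of $\ker h$. This matrix has rank $n$, so $h$ factors through a projective module $L$ of rank $n$. The map $L\to N$ becomes invertible over $K$, so it is injective.
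\end{proof}

For lattices $L\subseteq L'$, the \emph{index} $[L':L]$ is the invertible ideal with $\bigwedge^nL=[L':L]\bigwedge^nL'$. Indices multiply along chains, and Cramer's rule gives $[L':L]L'\subseteq L$.

\begin{proposition}\label{union}
Every flat comodule $M$ over a flat $R$-coalgebra $C$ is the directed union of its dualizable subcomodules.
\end{proposition}

\begin{proof}
Let $S$ be a finite subset of $M$. Since $K$ is a field, $S$ lies in a finite dimensional subcomodule $W$ of $K\otimes M$. We may assume $n=\dim W\geq1$. The subcomodule $M\cap W$ spans $W$, and is flat because it is the kernel of $M\to(K\otimes M)/W$.

For a lattice $L$ in $W$, put
\[
L^\flat=\{w\in W\mid\delta(w)\in L\otimes C\}.
\]
This is a subcomodule, being the inverse image of a subcomodule of the cofree comodule $W\otimes C$. It lies in $L$ by the counit axiom, and it spans $W$ by clearing denominators. It is flat, being the kernel of a map $W\oplus(L\otimes C)\to W\otimes C$. Write $L\prec L'$ when $L\subseteq L'^\flat$.

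Proposition \ref{lattices} gives a lattice $L_1\subseteq M\cap W$ with $\delta(S)\subseteq L_1\otimes C$, and then a lattice $L_0$ with $S\subseteq L_0\prec L_1$. We show how to bring any two lattices $L_0\prec L_1$ closer together.

Since $\delta(L_0)\subseteq L_1^\flat\otimes C$, Proposition \ref{lattices} gives a lattice $L$ with $L_0\prec L\prec L_1$. Put $\fb=[L:L_0]$ and $\fc=[L_1:L]$, so that $\fa=[L_1:L_0]$ equals $\fb\fc$. We have
\[
\delta(\fc L)\subseteq\fc L_1\otimes C\subseteq L\otimes C .
\]
So there is a lattice $L_0'$ with $L_0+\fc L\subseteq L_0'\prec L$. The new index $\fa'=[L:L_0']$ contains both $\fb$ and $\fc^n$. Therefore
\[
\fa\subseteq\fa'\qquad\text{and}\qquad \fa^n=\fb^n\fc^n\subseteq\fa'^{\,n+1}.
\]

Replace $(L_0,L_1)$ by $(L_0',L)$ and repeat. The indices form an increasing sequence of invertible ideals $\fa_k$ with $\fa_k^n\subseteq\fa_{k+1}^{n+1}$. Their union $\mathfrak u$ satisfies $\mathfrak u^n=\mathfrak u^{n+1}$. Hence $\mathfrak u^n=\bigcup_k\fa_k^n$ is a non-zero flat idempotent ideal. By (A2), some $\fa_k$ equals $R$. At that stage the two lattices coincide, and they form a subcomodule of $M$ containing $S$.
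\end{proof}

\section{Hopf algebras with few comodules}

\begin{definition}
The ring $R$ \emph{has enough representations} when every flat commutative Hopf $R$-algebra is spanned by the coefficients of its dualizable comodules.
\end{definition}

\begin{proposition}\label{epi}
Let $R\to R'$ be an epimorphism of commutative rings. Every commutative Hopf $R'$-algebra $H'$ has the form $R'\otimes H$ for a commutative Hopf $R$-algebra $H$. If $R'$ is flat over $R$, and $R$ has enough representations, then so does $R'$.
\end{proposition}

\begin{proof}
Let $I$ be the augmentation ideal of $H'$. Then $R'\otimes I\cong I$, and the tensor powers of $I$ over $R$ and over $R'$ agree. So the product, the antipode and the map $x\mapsto\delta x-x\otimes1-1\otimes x$ on $I$ make $H=R\oplus I$ a Hopf algebra as required. It is flat when $R'$ and $H'$ are. Extension of scalars preserves dualizable comodules and their coefficients.
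\end{proof}

We first bound the weak dimension. Call a bilinear form $b:M\times N\to R$ \emph{decomposable} when it lies in the image of $M^*\otimes N^*$. Suppose $R$ has weak dimension greater than two. Some matrix has a non-flat kernel, and that kernel is $N^*$ for a finitely presented $N$. So some map $M\to N^*$, with $M$ finitely presented, does not factor through a finite free module. The corresponding form $b$ is not decomposable. We build it into every level of a tower of algebras. An algebra is called \emph{finite} when it is finitely generated as a module.

\begin{proposition}\label{tower}
There is a finite algebra $\Gamma$ with linear maps $M\to\Gamma$, $N\to\Gamma$ and $\tau:\Gamma\to R$ such that $\tau(1)=1$ and
\begin{equation}\label{clifford}
uv+vu=b(u,v)1\qquad(u\in M,\ v\in N).
\end{equation}
There are also surjective morphisms $\pi_t:B_{t+1}\to B_t$ of finite algebras, for $t\geq0$, with $B_0=\Gamma$ and such that:
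\begin{itemize}
\item[(i)] as a linear map, $\pi_t$ factors through a finite free module $\Phi_t$;
\item[(ii)] $\ker\pi_t$ is generated as a two-sided ideal by $\varphi(1)$, for some multiplicative linear map $\varphi:\Gamma\to B_{t+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
The data $M$, $N$, $b$ are defined over a finitely generated subring of $R$, and the assertions survive extension of scalars. So we may assume $R$ noetherian.

Take $\Gamma=\End(\bigwedge M)$, with $u$ acting by exterior multiplication and $v$ by contraction with $b(-,v)$. Let $\tau(\gamma)$ be the degree zero part of $\gamma(1)$.

Suppose $B=B_t$ is given. Choose a surjection $p:\Phi\to B$ from a finite free module, and $f_0\in\Phi$ with $p(f_0)=1$. Let $\Lambda\subseteq\End(\Phi)$ be the algebra of those $\lambda$ which lift left multiplication by some element $\sigma(\lambda)$ of $B$. Then $\sigma:\Lambda\to B$ is a surjective algebra morphism. It factors through $\Phi$, since $\sigma(\lambda)=p(\lambda f_0)$.

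Let $I$ be the kernel of $\sigma\otimes1:\Lambda\otimes\Gamma\to B\otimes\Gamma$. The map $1\otimes\tau$ identifies $B\otimes1$ with $B$. Define
\[
B_{t+1}=\left\{\begin{pmatrix}w&x\\y&z\end{pmatrix}\in M_2(\Lambda\otimes\Gamma)\ \middle|\ y\in I,\ (\sigma\otimes1)w\in B\otimes1\right\},
\]
and let $\pi_t$ send such a matrix to $(\sigma\otimes1)w$. This is a surjective morphism of finite algebras. Its value is also $\sigma((1\otimes\tau)w)$, which gives (i). Its kernel consists of the matrices with $w,y\in I$. In terms of matrix units, this is $e_{22}B_{t+1}+e_{12}e_{22}B_{t+1}$. So $\varphi(\gamma)=(1\otimes\gamma)e_{22}$ gives (ii).
\end{proof}

For a commutative $R$-algebra $S$, let $G(S)$ be the group of units of
\[
X(S)=\lim_tM_3(B_t\otimes S).
\]
By (i), $X(S)\cong\Hom_R(\Omega,S)$, where $\Omega=\colim_t(\Phi_t^*)^9$. So $X$ is represented by $T=\operatorname{Sym}\Omega$, which is flat as a filtered colimit of polynomial rings. The equations $xy=yx=1$ exhibit $G$ as a closed subscheme of $X\times X$. Hence $G$ is represented by a commutative Hopf algebra $H$.

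\begin{proposition}\label{dimension}
The Hopf algebra $H$ is flat. If $R$ is connected, the coefficients of dualizable comodules do not span $H$.
\end{proposition}

\begin{proof}
By Nakayama's lemma, an element of a finite algebra over a local ring $S$ is invertible if it becomes so after a local homomorphism $S\to S'$. Thus a point of $X(S)$ lies in $G(S)$ if its image lies in $G(S')$.

Let $\fq$ be a prime of $H$ lying over the prime $\fp$ of $T$. Applying this observation to $T_\fp\to H_\fq$ gives a $T$-algebra morphism $H\to T_\fp$. Now $T\to H$ is a ring epimorphism, because $G$ is a subfunctor of $X$. So $T_\fp\to H\otimes_TT_\fp$ is an epimorphism with a left inverse, and is invertible. Hence $H_\fq$ is a localization of $T$. It follows that $H$ is flat.

For $a\in X(R)$, the point $1+\epsilon a$ of $G$ over the dual numbers defines a derivation $\partial_a:H\to R$ at the identity. More generally, for any module $V$, the kernel of $G(R\oplus V)\to G(R)$ for the square-zero extension $R\oplus V$ is naturally $\Hom(\Omega,V)$. So $\Omega$ is the cotangent module of $H$ at the identity. In particular, for each $h\in H$, the linear map $a\mapsto\partial_ah$ factors through some $M_3(B_t)$.

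Let $P$ be a dualizable comodule, and put $x(a)=(1\otimes\partial_a)\delta\in\End(P)$. The identity
\[
(1+\epsilon a)(1+\epsilon'a')=(1+\epsilon\epsilon'[a,a'])(1+\epsilon'a')(1+\epsilon a)
\]
shows that $x$ preserves commutators. The coefficients of $P$ span a finitely generated module, so $x$ factors through one of the surjections $X(R)\to M_3(B_t)$. For $i\neq j$ and $a\in B_t$, put $x_{ij}(a)=x(ae_{ij})$. Then
\begin{equation}\label{steinberg}
[x_{ij}(a),x_{jk}(a')]=x_{ik}(aa')\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}

We claim that linear maps $x_{ij}:B_t\to\End(P)$ satisfying (\ref{steinberg}) are zero. Let $\varphi:\Gamma\to B_t$ be linear and multiplicative, and put $e=\varphi(1)$. Let $\fa$ be the ideal generated by all $\xi(x_{ik}(e)p)$ with $i\neq k$, $\xi\in P^*$ and $p\in P$. It is finitely generated. Since $x_{ik}(e)=[x_{ij}(e),x_{jk}(e)]$, inserting a dual basis of $P$ gives $\fa=\fa^2$. As $R$ is connected, $\fa$ is $0$ or $R$. By (\ref{clifford}),
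\[
b(u,v)\,x_{ik}(e)=[x_{ij}(\varphi u),x_{jk}(\varphi v)]+[x_{ij}(\varphi v),x_{jk}(\varphi u)].
\]
Inserting a dual basis again shows that each matrix coefficient of the right side is a decomposable form in $(u,v)$. So $rb$ is decomposable for all $r\in\fa$, which forces $\fa=0$.

Thus all $x_{ik}(e)$ vanish. Two applications of (\ref{steinberg}) show that the $x_{ik}$ vanish on $B_teB_t$. If $t>0$, they therefore factor through $B_{t-1}$ by Proposition \ref{tower}(ii). If $t=0$, they vanish, as we see by taking $\varphi$ to be the identity. The claim follows by induction.

Hence $\partial_{e_{12}}$ kills every coefficient of every dualizable comodule. However, it takes the value $1$ on the function which applies $\tau$ to the $(1,2)$-entry of the component in $M_3(B_0\otimes S)$.
\end{proof}

\begin{proposition}\label{domain}
A connected ring with enough representations is a domain of weak dimension at most two which satisfies (A2).
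\end{proposition}

\begin{proof}
Proposition \ref{dimension} gives the bound on the dimension.

Let $\fa\neq R$ be a flat idempotent ideal, so that $\fa\otimes\fa\cong\fa$. Then $R\oplus\fa g$ is a flat Hopf subalgebra of the group algebra of $\{1,g\}$. A dualizable comodule for it is a graded module $P_1\oplus P_g$ with $P_g=\fa P_g$. Non-zero finitely generated projective modules over a connected ring are faithfully flat, so $P_g=0$. All coefficients therefore lie in $R1$, and $\fa=0$.

Finally, the annihilator $\fa$ of any $r\in R$ is flat, being a kernel. Tensoring the exact sequence $0\to\fa\to R\xrightarrow{r}R$ with $\fa$ gives $\fa^2=\fa$. So $\fa$ is $0$ or $R$.
\end{proof}

\section{Factorization of matrices}

It remains to derive (A1). The difficulty is that the hypothesis gives no control over the ranks of the comodules it supplies. In this section $R$ is a domain with enough representations and $K$ is its field of fractions. We use Proposition \ref{domain} freely.

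A finitely generated torsion-free module $A$ is a finitely presented module modulo its torsion. Hence $A^*$ is the kernel of a matrix, so it is flat, and
\begin{equation}\label{hom}
\Hom(A,Y)\cong Y\otimes A^*\qquad\text{for flat }Y.
\end{equation}

Until Proposition \ref{squarefree} is proved, the modules $J,L,X,Y,Z$ and their variants are non-zero submodules of $K$. Products and finite intersections of flat ones are flat, and multiplication by a flat one distributes over finite intersections. If $J$ is finitely generated and $Y$ is flat, then $J^{-1}=(R:J)$ is flat and (\ref{hom}) reads
\begin{equation}\label{colon}
(Y:J)=YJ^{-1}.
\end{equation}
In particular, $(J^m)^{-1}=(J^{-1})^m$. If moreover $J\subseteq Y$, there are a flat $X$ and a finitely generated $J'$ with
\begin{equation}\label{between}
J\subseteq X\subseteq J'\subseteq Y .
\end{equation}
To see this, use (\ref{colon}) to write $1\in J'J''$ with finitely generated $J'\subseteq Y$ and $J''\subseteq J^{-1}$, and take $X=J''^{-1}$.

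\begin{proposition}\label{powers}
If $J\subseteq Y$, with $J$ finitely generated and $Y$ flat, then $J^m\subseteq L\subseteq Y^m$ for some invertible $L$ and some $m\geq1$.
\end{proposition}

\begin{proof}
Put $X=J^{-1}$, so that $1\in XY$. The algebra
\[
K[SL_2]=K[a,b,c,d]/(ad-bc-1)
\]
has a basis of monomials $wb^jc^k$, where $w$ is a power of $a$ or of $d$. Let
\[
H=\bigoplus Y^jX^k\,wb^jc^k .
\]
This module is flat. Since $1\in XY$, it is the $R$-subalgebra generated by $a$, $d$, $Yb$ and $Xc$. For the same reason, $b\otimes c$ and $c\otimes b$ lie in $H\otimes H$. The usual formulas for $SL_2$ therefore make $H$ a Hopf algebra.

Let $P$ be a dualizable comodule. The morphism $H\to R[z^{\pm1}]$ given by the diagonal torus grades it as $\bigoplus P_i$. Write $u_+(s)$ and $u_-(s)$ for the upper and lower unipotent matrices. They act on $K\otimes P$ as $\sum s^je_j$ and $\sum s^jf_j$, where
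\[
e_jP_i\subseteq Y^jP_{i+2j}\qquad\text{and}\qquad f_jP_i\subseteq X^jP_{i-2j}.
\]
The Weyl group shows that $P_i$ and $P_{-i}$ have equal rank. If $P=P_0$, all its coefficients are constant on $u_+$. Since $R$ has enough representations, we can thus choose $P$ with greatest weight $N>0$. Let $r$ be the rank of $P_N$.

Apply the identity
\[
u_+(s)u_-(t)=u_-(t/z)\operatorname{diag}(z,z^{-1})\,u_+(s/z),\qquad z=1+st,
\]
to $p\in P_N$ and take components of weight $N$. We get $\sum(st)^je_jf_jp=(1+st)^Np$. So $f_N$ and $e_N$ are mutually inverse maps between $K\otimes P_N$ and $K\otimes P_{-N}$.

Define the invertible module $L$ by $\bigwedge^r(e_NP_{-N})=L\bigwedge^rP_N$. With $m=Nr$, we obtain $L\subseteq Y^m$ and $L^{-1}\subseteq X^m$. The second inclusion gives $J^m\subseteq L$.
\end{proof}

To remove the exponent $m$, we use a halving argument suggested by Glimm's treatment of type I $C^*$-algebras \cite{Glimm}.

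\begin{definition}
A flat $Y\supseteq R$ is \emph{square-free} when $R$ is the only flat $X\supseteq R$ with $X^2\subseteq Y$.
\end{definition}

Any flat module lying between $R$ and a square-free module is square-free.

\begin{proposition}\label{squarefree}
If $R\subseteq J\subseteq Y$, with $J$ finitely generated and $Y$ square-free, then $J\subseteq Z\subseteq Y$ for some invertible $Z$. If $R\neq K$, there is an invertible square-free $Z\neq R$.
\end{proposition}

\begin{proof}
Take $L$ and $m$ from Proposition \ref{powers}, and put $Z=L\cap Y$. Then $Z$ is flat and contains $J$, and
\[
Z^m=\bigcap_{i=0}^mL^iY^{m-i}\supseteq L .
\]
Since $L$ is finitely generated, (\ref{between}) gives a flat $X$ and a finitely generated $J'$ with $R\subseteq X\subseteq J'\subseteq Z$ and $L\subseteq X^m$.

Put $X'=(Z:J')=ZJ'^{-1}$. This is flat, and $R\subseteq X'\subseteq Z\subseteq X^m$. From $(X'\cap X)^2\subseteq X'J'\subseteq Y$ we get $X'\cap X=R$. If $X'\cap X^j=R$, then
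\[
X'\cap X^{j+1}\subseteq XX'\cap X^{j+1}=X(X'\cap X^j)=X,
\]
so $X'\cap X^{j+1}=R$ as well. Hence $X'=X'\cap X^m=R$. That is, $ZJ'^{-1}=R$, so $Z$ is invertible.

For the second assertion, it now suffices to find any square-free module other than $R$. Suppose there is none, and put $Y_0=K$. Given a flat $Y_k\supsetneq R$, choose a flat $X\supsetneq R$ with $X^2\subseteq Y_k$. By (\ref{between}), there are a flat $Y_{k+1}$ and a finitely generated $J_{k+1}$ with $R\subsetneq Y_{k+1}\subseteq J_{k+1}\subseteq X$. For $k\geq1$ we have $J_{k+1}^2\subseteq J_k$, so $J_k^{-1}\subseteq(J_{k+1}^{-1})^2$. The union of the ideals $J_k^{-1}$ is then flat, idempotent, non-zero and proper. This contradicts (A2).
\end{proof}

We pass to arbitrary rank. Let $W$ and $W'$ be dual $K$-spaces of dimension $n\geq1$. For spanning $R$-submodules $A\subseteq W$ and $B\subseteq W'$, regard $A^*$ as a submodule of $W'$ and $B^*$ as a submodule of $W$. The \emph{gap} $g(A,B)\subseteq K$ is the module generated by the determinants $\det(\langle b_i,a_j\rangle)_{i,j=1}^n$ with $a_j\in A$ and $b_i\in B$. Once dual bases are fixed, it is the product of the images of $\bigwedge^nA$ and $\bigwedge^nB$ in $K$.

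Call $(A,B)$ a \emph{pair} when $\langle B,A\rangle\subseteq R$. A pair is \emph{finite}, or \emph{flat}, when both modules are finitely generated, or flat. An \emph{enlargement} of $(A,B)$ is a pair $(A',B')$ with $A\subseteq A'$ and $B\subseteq B'$. Exterior powers preserve flatness, so the gap of a flat pair is a flat ideal. By Cramer's rule, $g(A,B)1_W$ lies in the image of $A\otimes B$. Consequently
\begin{equation}\label{cramer}
g(A,B)B^*\subseteq A ,
\end{equation}
and, in a pair with gap $R$, the module $A$ has a finite dual basis.

\begin{proposition}\label{split}
Every finite pair $(A,B)$ has two flat enlargements whose gaps satisfy $g(A,B)\subseteq\fg_1\fg_2$.
\end{proposition}

\begin{proof}
Apply (\ref{hom}) to the inclusion $A\to B^*$. We get $1_W=\sum a_i\otimes b_i$ with $a_i\in B^*$ and $b_i\in A^*$. Put $A_1=A+\sum Ra_i$ and $B_1=B+\sum Rb_i$. The formula for $1_W$ shows that $(B_1^*,A_1^*)$ is a pair. It enlarges $(A,B)$, so every finite pair has a flat enlargement.

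The Cauchy--Binet formula gives $1\in g(A_1,B_1)$. Hence
\[
g(A,B)\subseteq g(A,B)\,g(A_1,B_1)=g(A,B_1)\,g(A_1,B).
\]
Now take flat enlargements of the finite pairs $(A,B_1)$ and $(A_1,B)$.
\end{proof}

\begin{proposition}\label{necessary}
A connected ring with enough representations is an admissible domain.
\end{proposition}

\begin{proof}
Only (A1) remains. Given a matrix $R^p\to R^q$ of rank $n\geq1$, let $A$ be its image and $W=KA$. Let $B$ be generated by the restrictions to $W$ of the coordinate functions. If $(A,B)$ has a finite enlargement $(A',B')$ with gap $R$, then $A'$ is projective of rank $n$ and $A\subseteq A'\subseteq R^q$, as required. Suppose there is no such enlargement.

Consider the flat $R$-subalgebras $S\subseteq K$ over which $(SA,SB)$ has no finite enlargement with gap $S$. Such an enlargement is witnessed by finitely many elements, so Zorn's lemma provides a maximal $S$. It differs from $K$. The module $S\otimes S$ is torsion-free of rank one, so $S\otimes S\cong S$ and $R\to S$ is an epimorphism. By Proposition \ref{epi}, we may replace $R$ by $S$.

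Choose an invertible square-free $Z\neq R$, and put $\ff=Z^{-1}$. By maximality, there is an enlargement with unit gap over the flat algebra $\bigcup_jZ^j$. Let $A_0$ and $B_0$ be the $R$-modules spanned by finite sets of generators for it. For large $j$, the modules $A+\ff^jA_0$ and $B+\ff^jB_0$ form a pair over $R$ whose gap contains a power of $\ff$.

Let $k$ be least such that some finite enlargement has gap containing $\ff^k$, and rename that enlargement $(A,B)$. Then $k\geq1$. We shall lower $k$.

Take $\fg_1$ and $\fg_2$ from Proposition \ref{split}, so that $\ff^k\subseteq\fg_1\fg_2$. The modules $Y_i=Z\cap Z^k\fg_i$ are flat and lie between $R$ and $Z$. Moreover,
\[
Y_1Y_2=Z^2\cap Z^{k+1}\fg_1\cap Z^{k+1}\fg_2\cap Z^{2k}\fg_1\fg_2\supseteq Z .
\]
Since $Z$ is finitely generated, Proposition \ref{squarefree} gives an invertible $Z_1$ with $R\subseteq Z_1\subseteq Y_1$ and $Z\subseteq Z_1Y_2$. Put $Z_2=ZZ_1^{-1}$, so that $R\subseteq Z_2\subseteq Y_2$. The invertible ideals $\ff_i=Z_i^{-1}$ satisfy
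\[
\ff_1\ff_2=\ff,\qquad \ff^{k-1}\ff_2\subseteq\fg_1,\qquad \ff^{k-1}\ff_1\subseteq\fg_2 .
\]
Also $(\ff_1+\ff_2)^{-1}=Z_1\cap Z_2=R$, because $(Z_1\cap Z_2)^2\subseteq Z$.

Inside the two flat enlargements, choose finite enlargements $(A_1,B_1)$ and $(A_2,B_2)$ whose gaps contain $\ff^{k-1}\ff_2$ and $\ff^{k-1}\ff_1$ respectively. Define
\[
A'=A+\ff_2^kA_1+\ff_1^kA_2,\qquad B'=B+\ff_2^kB_1+\ff_1^kB_2 .
\]
This is a pair. Indeed, the only terms to check are $\langle B_1,\ff^kA_2\rangle$ and $\langle B_2,\ff^kA_1\rangle$, and $\ff^kA_i\subseteq A$ by (\ref{cramer}). With $s=2nk+1$, its gap contains
\[
\ff^{k-1}(\ff_1^s+\ff_2^s)\supseteq\ff^{k-1}(\ff_1+\ff_2)^{2s}.
\]
Let $\fg$ be the gap of a flat enlargement of $(A',B')$. By (\ref{colon}),
\[
\ff^{k-1}\subseteq\bigl(\fg:(\ff_1+\ff_2)^{2s}\bigr)=\fg .
\]
As $\ff^{k-1}$ is finitely generated, it lies in the gap of a finite enlargement. This contradicts the choice of $k$.
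\end{proof}

\section{Tannaka duality over a commutative ring}

\begin{theorem}\label{main}
For any commutative ring $R$, the following are equivalent.
\begin{itemize}
\item[(a)] The functors $(\A,F)\mapsto\End^\vee F$ and $C\mapsto(\Cm C,U)$ form an equivalence between Tannakian flocks and flat herds.
\item[(b)] Every flat herd is isomorphic to $\End^\vee F$ for some fibre functor $F$ on some flock.
\item[(c)] Every flat commutative Hopf algebra is spanned by the coefficients of its dualizable comodules.
\item[(d)] Every component of $R$ is an admissible domain.
\item[(e)] Every flat comodule over a flat coalgebra is a filtered colimit of dualizable comodules.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). A Hopf algebra is a herd under $xS(y)z$, and $\End^\vee F$ is spanned by the coefficients of the comodules $\tilde FA$. So (b) implies (c). Propositions \ref{epi} and \ref{necessary} show that (c) implies (d), and Proposition \ref{embedding} shows that (e) implies (a).

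Assume (d), and consider an instance of (L1) or (L2) for a flat comodule. By Proposition \ref{union}, it has a solution over each component $\colim_{e\notin\fp}Re$. A solution consists of a finitely generated projective module, finitely many linear maps out of such modules, and finitely many equations. So it is defined over some $Re$ with $e\notin\fp$. As $\fp$ varies, these idempotents generate the unit ideal. Refine them to finitely many orthogonal idempotents with sum $1$, and take the direct sum of the corresponding solutions. This proves (e).
\end{proof}

\begin{remark}
By (\ref{conical}), condition (e) gives $\End^\vee U\cong C$ for every flat coalgebra $C$. So (d) also characterizes the rings over which all flat coalgebras, or all flat affine group schemes, are recovered from their dualizable comodules.
\end{remark}

\begin{theorem}\label{nonflat}
Every herd over $R$, flat or not, has the form $\End^\vee F$ if and only if $R$ is von Neumann regular. In that case herds are equivalent to Tannakian flocks.
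\end{theorem}

\begin{proof}
Suppose every herd has this form. By the first part of Proposition \ref{epi}, every quotient ring of $R$ has enough representations. By Theorem \ref{main}, each quotient embeds in a product of domains, and so is reduced. Applying this to $R/r^2R$ gives $r\in r^2R$ for all $r$.

Conversely, over a von Neumann regular ring all modules are flat and all components are fields, so Theorem \ref{main} applies.
\end{proof}

\begin{example}
Over a Pr\"ufer domain, images of matrices are projective and all ideals are flat. So duality for flat herds holds exactly when $0$ and $R$ are the only idempotent ideals. For a valuation ring, this says that the value group has no infinite sequence of positive elements with $\gamma_k\geq2\gamma_{k+1}$. The lexicographically ordered groups $\mathbb Z^n$ qualify, while dense subgroups of $\mathbb R$ do not. Duality also fails over the ring of all algebraic integers, whose maximal ideals are idempotent.
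\end{example}

\begin{example}
For a coherent domain, (A1) is equivalent to having weak dimension at most two. One direction was shown in Proposition \ref{lattices}. For the other, the saturation of the image of a matrix is the kernel of another matrix, so it is finitely presented and flat. For noetherian domains (A2) is automatic, and admissible then means regular of dimension at most two.
\end{example}

\section{Appendix: Recognition of comodule categories}

The following is a form of Sch\"appi's recognition theorem \cite{Schappi}. We give a direct proof, valid over any commutative ring. It does not use the ternary operation.

\begin{proposition}
If $(\A,F)$ is a Tannakian flock and $E=\End^\vee F$, then $\tilde F:\A\to\Cm E$ is an equivalence.
\end{proposition}

\begin{proof}
If $Ff=0$, then $f$ has a kernel by (T2), which is invertible by (T1). So $F$ is faithful.

Let $P\subseteq\tilde FA$ be a subcomodule which is a direct summand as a module. We claim that $P\to FA$ is the image under $F$ of a kernel. Choose generators $\xi_1,\dots,\xi_m$ of $(FA/P)^*$. The coprojection $(\xi_i\otimes1)\delta$ of the filtered colimit (\ref{conical}) kills the finitely generated module $P$. So there are morphisms $f_i:(A,\xi_i)\to(A_i,\xi_i')$ in $\J$ such that $Ff_i$ kills $P$. Let $f:A\to\bigoplus A_i$ have components $f_i$. The composite
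\[
FA/P\longrightarrow\bigoplus FA_i\xrightarrow{\ \bigoplus\xi_i'\ }R^m
\]
is a split monomorphism, and hence so is its first factor. Thus $Ff$ has kernel $P$ and projective cokernel, and (T2) proves the claim.

Apply the claim to the graph of a comodule morphism $g:\tilde FA\to\tilde FB$. We obtain $(k_1,k_2):A_0\to A\oplus B$ with $Fk_1$ invertible and $Fk_2=g\circ Fk_1$. By (T1), $g=F(k_2k_1^{-1})$. So $\tilde F$ is full.

Finally, let $P$ be any dualizable comodule, and let $\xi_1,\dots,\xi_m$ generate $P^*$. By (\ref{conical}), each comodule morphism $(\xi_i\otimes1)\delta:P\to E$ factors through some $\tilde FA_i$. The split monomorphism $(\xi_i):P\to R^m$ factors through the resulting comodule morphism $P\to\tilde F(\bigoplus A_i)$. So the latter is a split monomorphism of modules, and the claim puts $P$ in the essential image of $\tilde F$.
\end{proof}

\begin{thebibliography}{99}
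\bibitem{BSt} S. Bazzoni and J. \v{S}\v{t}ov\'{\i}\v{c}ek, Smashing localizations of rings of weak global dimension at most one, \emph{Adv. Math.} 305 (2017) 351--401.
\bibitem{BS} T. Booker and R. Street, Torsors, herds and flocks, \emph{J. Algebra} 330 (2011) 346--374; arXiv:0912.4551.
\bibitem{Day} B. Day, Enriched Tannaka reconstruction, \emph{J. Pure Appl. Algebra} 108 (1996) 17--22.
\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3)}, Tome I, revised edition, Soc. Math. France, 2011.
\bibitem{DS} W. Dicks and E. D. Sontag, Sylvester domains, \emph{J. Pure Appl. Algebra} 13 (1978) 243--275.
\bibitem{DH} N. D. Duong and P. H. Hai, Tannakian duality over Dedekind rings and applications, \emph{Math. Z.} 288 (2018) 1103--1142.
\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost Ring Theory}, Lecture Notes in Math. 1800, Springer, 2003.
\bibitem{Glimm} J. Glimm, Type I $C^*$-algebras, \emph{Ann. of Math.} 73 (1961) 572--612.
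\bibitem{Grunspan} C. Grunspan, Quantum torsors, \emph{J. Pure Appl. Algebra} 184 (2003) 229--255.
\bibitem{Lazard} D. Lazard, Autour de la platitude, \emph{Bull. Soc. Math. France} 97 (1969) 81--128.
\bibitem{Pierce} R. S. Pierce, \emph{Modules over Commutative Regular Rings}, Mem. Amer. Math. Soc. 70, 1967.
\bibitem{Saavedra} N. Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. 265, Springer, 1972.
\bibitem{Schappi} D. Sch\"appi, \emph{The Formal Theory of Tannaka Duality}, Ast\'erisque 357, 2013; arXiv:1112.5213.
\bibitem{Serre} J.-P. Serre, Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es, \emph{Publ. Math. IH\'ES} 34 (1968) 37--52.
\bibitem{Skoda} Z. \v{S}koda, Quantum heaps, cops and heapy categories, \emph{Math. Commun.} 12 (2007) 1--9.
\bibitem{Street} R. Street, \emph{Quantum Groups: A Path to Current Algebra}, Cambridge University Press, 2007.
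\bibitem{Thomason} R. W. Thomason, Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes, \emph{Adv. Math.} 65 (1987) 16--34.
\bibitem{Wedhorn} T. Wedhorn, On Tannakian duality over valuation rings, \emph{J. Algebra} 282 (2004) 575--609.
\bibitem{Zhao} Y. Zhao, Tannakian reconstruction of reductive group schemes, arXiv:2107.12472.
\end{thebibliography}

\end{document}
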